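\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=3pt}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\db}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp vanishing on domains in $\PP^n$]
{Sharp vanishing and a Lefschetz theorem for $L^2$ Dolbeault cohomology groups of domains in $\PP^n$}
\author{Claude}
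\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega\subset\PP^n$ admit a complete K\"ahler metric. For $p\geq q\geq1$, we identify the Fubini--Study $L^2$ Dolbeault cohomology $H^{p,q}_{(2)}(\Omega)$ with an explicit quotient of the Bergman space of holomorphic $(p-q)$-forms. We extend J.~Chen's vanishing theorem for weights with $r$ positive Levi eigenvalues from $p\leq r$ to $p-q<r$, and show that it fails in every other bidegree. We also prove that the groups with $q\geq 1$ vanish on all pseudoconvex domains with continuous boundary in $\PP^2$, and that this is false in $\PP^n$ for each $n\geq3$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $n\geq2$ and let $\omega=i\partial\db\log(1+|\zeta|^2)$ be the Fubini--Study form of $\PP^n$. Norms on a domain $\Omega\subset\PP^n$ refer to $\omega$. We write $\db^{p,q}$ for the maximal $L^2$ realization of $\db$ on $(p,q)$-forms, and give
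\[
 H^{p,q}_{(2)}(\Omega)=\ker(\db^{p,q})/\operatorname{im}(\db^{p,q-1})
\]
the quotient topology. A pseudoconvex domain is always assumed to be different from $\PP^n$. It is then Stein \cite{Tak64}, so it carries a complete K\"ahler metric.

If $\Omega$ is pseudoconvex with Lipschitz boundary, all the groups with $q\geq1$ vanish (\cite{BC00,HI00,Har17,FS22}; see \cite[Theorem 2.9]{Sh25}). For the projective Hartogs triangle $\mathbb H=\{|Z_1|<|Z_2|\}\subset\PP^2$, Shaw \cite{Sh25} showed that $H^{2,1}_{(2)}$ is infinite dimensional and asked whether $H^{1,1}_{(2)}$ vanishes. Her problem is an instance of the following one.

\begin{question}\label{ques}
What is $H^{p,q}_{(2)}(\Omega)$ when $\partial\Omega$ is not Lipschitz, and in which bidegrees does it vanish?
\end{question}

J.~Chen \cite[Theorem 1.2]{Che26} solved Shaw's problem by proving that a bounded plurisubharmonic weight with $r$ uniformly positive Levi eigenvalues forces vanishing for $1\leq p\leq r$. Takakura \cite{Tak26} then settled the case $p\leq q$ for pseudoconvex domains: the group is zero for $p<q$, and for $p=q\geq1$ it is zero exactly when $\PP^n\setminus\Omega$ is not locally polar. Our concern is the remaining case $p>q$. We begin with the optimal form of Chen's theorem.

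\begin{theorem}\label{thm-weight}
Let $\Omega\subset\PP^n$ be a domain, and let $1\leq r\leq n$ and $a>0$. Assume that
\begin{enumerate}
\item $\Omega$ carries a complete K\"ahler metric;
\item $\varphi$ is a bounded smooth plurisubharmonic function on $\Omega$ whose Levi eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ relative to $\omega$ satisfy $\lambda_r\geq a$ everywhere.
\end{enumerate}
Let $0\leq p\leq n$ and $1\leq q\leq n$ satisfy $p-q<r$. Then every $f\in\ker(\db^{p,q})$ is of the form $\db u$ with
\begin{equation}\label{eq-main}
 \|u\|^2\leq\frac{n-p+q+a}{q\,a\,(r-p+q)}\,
 \exp\bigl(\sup_\Omega\varphi-\inf_\Omega\varphi\bigr)\|f\|^2 .
\end{equation}
In particular, $H^{p,q}_{(2)}(\Omega)=0$.
\end{theorem}

The hypotheses are those of \cite{Che26}, and for $q=1$ so is the estimate. For $q\geq2$ the bound on $p$ rises from $r$ to $r+q-1$, and the constant is strictly smaller on the common range.

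The quantity $p-q$ appears because the cohomology depends on nothing else. Let $A^k(\Omega)$ be the space of $L^2$ holomorphic $k$-forms. Let $\iota$ be contraction with the Euler field $\sum_{j=0}^nZ_j\,\partial/\partial Z_j$, and put
\[
 B^k(\Omega)=\Bigl\{\sum_{|I|=k+1}g_I\,\iota(dZ_I):
 g_I\in H^0(\Omega,\mathcal O(-k-1))\cap L^2\Bigr\}\subset A^k(\Omega).
\]
The next theorem answers Question \ref{ques} in terms of Bergman spaces. It requires no weight.

\begin{theorem}\label{thm-lefschetz}
Let $\Omega\subset\PP^n$ be a domain carrying a complete K\"ahler metric. Let $1\leq q\leq p\leq n$ and $k=p-q$. Then
\[
 A^k(\Omega)/B^k(\Omega)\longrightarrow H^{p,q}_{(2)}(\Omega),
 \qquad[\alpha]\longmapsto[\omega^q\wedge\alpha],
\]
is an isomorphism of topological vector spaces. Thus $H^{p,q}_{(2)}(\Omega)$ vanishes if and only if $B^k(\Omega)=A^k(\Omega)$, and it is Hausdorff if and only if $B^k(\Omega)$ is closed.
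\end{theorem}

The proof runs the classical Euler sequence computation of $H^{p,q}(\PP^n)$ on $L^2$ complexes. For $p=n$, the surjectivity is analogous to the hard Lefschetz theorem of \cite{DPS01} on compact manifolds. As a first application, we compute all the groups of the model domains.

\begin{corollary}\label{cor-product}
Let $1\leq r<n$, let $D\subset\C^r$ be a bounded pseudoconvex domain with Bergman space $A^2(D)$, and view $\C^{n-r}\times D$ in a standard affine chart. Then for $q\geq1$ we have topological isomorphisms
\[
 H^{p,q}_{(2)}(\C^{n-r}\times D)\cong
 \begin{cases}A^2(D),&p-q=r,\\0,&p-q\neq r.\end{cases}
\]
In particular, $\db$ has closed range in every bidegree.
\end{corollary}

Previously, an injection of $A^2(\D^r)$ into the group of bidegree $(r+1,1)$ was known \cite[Theorem 1.5]{Che26}. If $k=p-q\geq r$, then $\C^{n-k}\times\D^k$ satisfies the hypotheses of Theorem \ref{thm-weight} and has infinite dimensional $H^{p,q}_{(2)}$. Hence no bidegree can be added to that theorem.

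\begin{remark}
Corollary \ref{cor-product} says that $H^{2,1}_{(2)}(\mathbb H)\cong A^2(\D)$ is Hausdorff. This disagrees with \cite[Theorem 5.1 and Corollary 5.2]{Sh25}, as quoted in \cite{Che26,Tak26}, so we record an independent check. On $\mathbb H=\C\times\D$, the form $\omega$ is at most a constant times the product metric $\omega'$ of $\PP^1\times\D$. The $L^2$ norm of a $(2,0)$-form does not depend on the metric, and $L^2_{2,1}(\omega)$ embeds continuously in $L^2_{2,1}(\omega')$. So the range of $\db^{2,0}$ for $\omega$ is the preimage of its range for $\omega'$. The latter is closed by the K\"unneth theorem of \cite{CS11}.
\end{remark}

The second application shows that, for $r\geq2$, neither the uniformity of $a$ nor the lower bound on $\varphi$ can be dropped from Theorem \ref{thm-weight}.

\begin{corollary}\label{cor-polydisc}
Let $1\leq k<n$ and
\[
 \Omega=\{(z,w)\in\C^{n-k}\times\D^k:|(1-w_1)z_j|<1\text{ for all }j\}.
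\]
Then $\Omega$ is biholomorphic to $\D^n$, and $\omega$ has a potential on $\Omega$ that is bounded above. Nevertheless, $H^{k+q,q}_{(2)}(\Omega)$ is not Hausdorff for $1\leq q\leq n-k$.
\end{corollary}

Theorem \ref{thm-lefschetz} also reduces Question \ref{ques} to $p=n$, where the Bochner formula has no curvature term. This leads to a geometric obstruction.

\begin{theorem}\label{thm-current}
Let $\Omega\subset\PP^n$ be a pseudoconvex domain, $1\leq q\leq p\leq n$ and $k=p-q$. If $H^{p,q}_{(2)}(\Omega)\neq0$, then $\overline\Omega$ supports a nonzero closed positive current of bidegree $(k,k)$. In particular, $H^{p,q}_{(2)}(\Omega)=0$ if $\overline\Omega$ misses some $k$-dimensional algebraic subvariety.
\end{theorem}

We say that $\Omega$ has \emph{continuous boundary} if each boundary point has local holomorphic coordinates $(z,w)\in\C^{n-1}\times\C$ in which $\Omega$ is $\{\Im w>g(z,\Re w)\}$ with $g$ continuous. Wang and Yang \cite{WY26} recently showed that bounded pseudoconvex domains of this kind in $\C^n$ are hyperconvex. One may therefore hope to replace ``Lipschitz'' by ``continuous'' in the vanishing theorem recalled above. This is possible exactly when $n=2$.

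\begin{theorem}\label{thm-continuous}
Let $1\leq q\leq p\leq n$ and $k=p-q$.
\begin{enumerate}
\item Let $\Omega\subset\PP^n$ be a pseudoconvex domain with continuous boundary. If $\omega^{n-k}$ is $d$-exact on $\Omega$, then $H^{p,q}_{(2)}(\Omega)=0$. This always applies when $2k<n$.
\item If $\Omega\subset\PP^2$ is a pseudoconvex domain with continuous boundary, then $H^{p,q}_{(2)}(\Omega)=0$.
\item If $3k\geq2n$, there is a pseudoconvex domain $\Omega\subset\PP^n$ with continuous boundary and $H^{p,q}_{(2)}(\Omega)\neq0$. This applies to $(p,q)=(n,1)$ for every $n\geq3$.
\end{enumerate}
\end{theorem}

Together with the vanishing for $p<q$, this decides every bidegree for $n\leq3$. For continuous boundaries and $n\geq4$, we leave the range $n/2\leq k<2n/3$ open.

Section \ref{sec-curvature} contains the proofs of Theorems \ref{thm-weight} and \ref{thm-lefschetz} and of the corollaries. Section \ref{sec-currents} proves Theorem \ref{thm-current} and the first two parts of Theorem \ref{thm-continuous}. The domains in the third part are constructed in Section \ref{sec-example}.

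\section{Curvature estimate and the Euler sequence}\label{sec-curvature}

\subsection{Curvature operators and Demailly's theorem}

Let $\Lambda$ be the adjoint of $\omega\wedge\cdot$. For a Hermitian holomorphic vector bundle $(E,h)$, let $R_q=i\Theta(E,h)\wedge\Lambda$, acting on $E$-valued $(n,q)$-forms.

\begin{lemma}[{\cite[Theorem 4.1 and Remark 4.2]{Dem82}}]\label{lem-demailly}
Let $\Omega$ carry a complete K\"ahler metric and let $q\geq1$. Suppose that $(E,h)$ is Nakano semipositive on $\Omega$ and that $R_q\geq c$ for a constant $c>0$. Then every $\db$-closed $E$-valued $(n,q)$-form $f$ in $L^2$ equals $\db u$ for some $u$ with $\|u\|_{\omega,h}^2\leq c^{-1}\|f\|_{\omega,h}^2$.
\end{lemma}

As in \cite{HI00,Che26}, we identify $(p,q)$-forms isometrically with $(n,q)$-forms with values in $G_p=K_{\PP^n}^{-1}\otimes\Omega^p_{\PP^n}$. In a unitary frame $(e_j)$ with coframe $(\theta^j)$, the curvature of $G_p$ is
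\[
 \Theta_{j\bar l}=(n+1-p)\delta_{jl}-\theta^l\wedge(e_j\lrcorner\,\cdot\,).
\]
Since $R_q=\sum_{j,l}\Theta_{j\bar l}\otimes\bar\theta^l\wedge(\bar e_j\lrcorner\,\cdot\,)$, we get the known formula (see \cite[Lemma 2.2]{Tak26})
\begin{equation}\label{eq-curvature}
 \langle R_qu,u\rangle=q(n+1-p)|u|^2-|\Lambda u|^2 .
\end{equation}

\subsection{Curvature estimate}

The case $q=1$ of the next lemma is \cite[Lemma 2.3]{Che26}, from which we take the idea of a weighted Cauchy--Schwarz inequality. The gain comes from applying it directly in degree $q$, since the weighted bundle need not be Nakano positive when $p>r$.

\begin{lemma}\label{lem-curvature}
Let $a\geq0$, $1\leq r\leq n$, $q\geq1$ and $p-q<r$. Put $m=n-p+q$ and $N_J=\#\{j\in J:j\leq r\}$. Every $(p,q)$-form $u=\sum u_{IJ}\theta^I\wedge\bar\theta^J$ satisfies
\[
 q(n+1-p)|u|^2-|\Lambda u|^2+a\sum_{I,J}N_J|u_{IJ}|^2
 \geq\frac{q\,a\,(r-p+q)}{m+a}\,|u|^2 .
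\]
\end{lemma}

\begin{proof}
Set $b_j=m+a$ for $j\leq r$ and $b_j=m$ for $j>r$. Put
\[
 \beta_J=\sum_{j\in J}b_j=qm+aN_J,\qquad
 \varepsilon=\frac{a(r-p+q)}{m(m+a)} .
\]
The coefficient $(\Lambda u)_{I'J'}$ is a sum of unimodular multiples of the $u_{I'\cup j,J'\cup j}$ with $j\notin I'\cup J'$. Hence
\[
 |(\Lambda u)_{I'J'}|^2\leq
 \Bigl(\sum_{l\notin I'\cup J'}b_l^{-1}\Bigr)
 \sum_{j\notin I'\cup J'}b_j|u_{I'\cup j,J'\cup j}|^2 .
\]
Summing over $I',J'$ gives $|\Lambda u|^2\leq\sum c_{IJ}|u_{IJ}|^2$, where
\[
 c_{IJ}=\sum_{j\in I\cap J}\Bigl(1+b_j\sum_{l\notin I\cup J}b_l^{-1}\Bigr)
 \leq q+\beta_J\sum_{l\notin I\cup J}b_l^{-1}.
\]
The disjoint sets $J$ and $(I\cup J)^c$ have at most $m$ elements in total, and at most $n-r$ of these exceed $r$. Therefore
\[
 \sum_{l\in J}b_l^{-1}+\sum_{l\notin I\cup J}b_l^{-1}
 \leq\frac m{m+a}+\frac{a(n-r)}{m(m+a)}=1-\varepsilon .
\]
The first sum is at least $q^2/\beta_J$, so $c_{IJ}\leq q-q^2+(1-\varepsilon)\beta_J$. On the other hand,
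\[
 q(n+1-p)+aN_J=q-q^2+\beta_J .
\]
This exceeds $c_{IJ}$ by at least $\varepsilon\beta_J\geq\varepsilon qm$, as required.
\end{proof}

Taking $a=0$, $q=1$ and $r=n$, we recover the Nakano semipositivity of $G_p$.

\subsection{Proofs of the vanishing and Lefschetz theorems}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
Multiply the metric of $G_p$ by $e^{-\varphi}$. It remains Nakano semipositive. In a unitary frame diagonalizing $i\partial\db\varphi$, the weight adds
\[
 \sum_{I,J}\Bigl(\sum_{j\in J}\lambda_j\Bigr)|u_{IJ}|^2\geq a\sum_{I,J}N_J|u_{IJ}|^2
\]
to \eqref{eq-curvature}. By Lemma \ref{lem-curvature}, the weighted operator $R_q$ is bounded below by $c=qa(r-p+q)/(n-p+q+a)$. Lemma \ref{lem-demailly} gives a solution of $\db u=f$ with $\int|u|^2e^{-\varphi}\leq c^{-1}\int|f|^2e^{-\varphi}$, and \eqref{eq-main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lefschetz}]
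Let $F_j=\bigwedge^j(\C^{n+1})^*\otimes\mathcal O(-j)$. Its local sections are the $\C^*$-invariant holomorphic $j$-forms on cones in $\C^{n+1}\setminus\{0\}$. Those killed by $\iota$ are the pullbacks of forms on $\PP^n$. For $0\leq j<n$ we have the Euler sequence
\[
 0\longrightarrow\Omega^{j+1}_{\PP^n}\longrightarrow F_{j+1}
 \overset{\iota}{\longrightarrow}\Omega^j_{\PP^n}\longrightarrow0 .
\]

For a holomorphic vector bundle $E$ on $\PP^n$, let $\mathcal D^l(E)$ consist of the $E$-valued $(0,l)$-forms $f$ on $\Omega$ with $f,\db f\in L^2$. Since $\PP^n$ is compact, this space does not depend on the smooth metric chosen on $E$. The form $\gamma=\partial\log|Z|^2$ is a smooth section of $F_1$ over $\PP^n$ with $\iota\gamma=1$. For $f\in\mathcal D^l(\Omega^j_{\PP^n})$ we have
\begin{equation}\label{eq-lift}
 \iota(\gamma\wedge f)=f,\qquad
 \db(\gamma\wedge f)=i\,\omega\wedge f-\gamma\wedge\db f .
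\end{equation}
Thus $\gamma\wedge f\in\mathcal D^l(F_{j+1})$, and
\[
 0\longrightarrow\mathcal D^\bullet(\Omega^{j+1}_{\PP^n})\longrightarrow
 \mathcal D^\bullet(F_{j+1})\longrightarrow
 \mathcal D^\bullet(\Omega^j_{\PP^n})\longrightarrow0
\]
is, up to signs, an exact sequence of complexes. By \eqref{eq-lift}, its connecting map is a nonzero constant multiple of $[f]\mapsto[\omega\wedge f]$.

The bundle $F_{j+1}$ is a direct sum of copies of $K_{\PP^n}\otimes\mathcal O(n-j)$, and $n-j>0$. By Lemma \ref{lem-demailly}, the middle complex has no cohomology in positive degrees. The long exact sequence now shows that
\begin{equation}\label{eq-L}
 \omega\wedge\cdot\,:H^{j,l}_{(2)}(\Omega)\longrightarrow H^{j+1,l+1}_{(2)}(\Omega)
\end{equation}
is bijective for $l\geq1$. For $l=0$ its domain is $A^j(\Omega)$, and it is surjective with kernel $B^j(\Omega)$.

The map \eqref{eq-L} is continuous. It is also open, because $(f,v)\mapsto\omega\wedge f+\db v$ is a continuous surjection of Hilbert spaces
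\[
 \ker(\db^{j,l})\oplus\Dom(\db^{j+1,l})\longrightarrow\ker(\db^{j+1,l+1}),
\]
where the second summand has the graph norm. Composing $q$ of the maps \eqref{eq-L}, starting from $(j,l)=(k,0)$, proves the theorem.
\end{proof}

\subsection{Proofs of the corollaries}

Suppose that $\Omega\subset\C^n=\{Z_0=1\}$. Write $\iota_\zeta$ for contraction with $\sum\zeta_j\,\partial/\partial\zeta_j$ and $dV$ for Lebesgue measure. The $L^2$ holomorphic sections of $\mathcal O(-k-1)$ correspond to
\[
 M_k=\Bigl\{g\in\mathcal O(\Omega):\int_\Omega|g|^2(1+|\zeta|^2)^{k-n}\,dV<\infty\Bigr\}.
\]
Along $Z_0=1$, the pullback of a form $\alpha$ to $\C^{n+1}\setminus\{0\}$ is $\alpha-dZ_0\wedge\iota_\zeta\alpha$. This gives the following descriptions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A $k$-form $\alpha$ lies in $A^k(\Omega)$ if and only if $\alpha$ and $\iota_\zeta\alpha$ have coefficients in $M_{k-1}$.
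\item $B^k(\Omega)$ consists of the forms $\beta'+\iota_\zeta\beta''$, where the $k$-form $\beta'$ and the $(k+1)$-form $\beta''$ have coefficients in $M_k$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor-product}]
Write $\zeta=(z,w)\in\Omega=\C^{n-r}\times D$. Since $\omega\leq i\partial\db|\zeta|^2$, the bounded weight $|w|^2$ has $\lambda_r\geq1$. So Theorem \ref{thm-weight} covers $p-q<r$.

On $\Omega$ we have $1+|\zeta|^2\asymp1+|z|^2$. A monomial of degree $d$ on $\C^{n-r}$ is square integrable against $(1+|z|^2)^{k-n}$ exactly when $d<r-k$. Expanding in $z$, we find $M_k=0$ for $k\geq r$ and $M_{r-1}=A^2(D)$. Hence $A^k(\Omega)=0$ for $k>r$, and $B^r(\Omega)=0$.

If $\alpha\in A^r(\Omega)$, the coefficients of both $\alpha$ and $\iota_\zeta\alpha$ are independent of $z$. Differentiating $\iota_\zeta\alpha$ in $z_j$ shows that $\alpha$ does not contain $dz_j$. Thus $A^r(\Omega)=A^2(D)\,dw_1\wedge\dots\wedge dw_r$, with equivalent norms, and Theorem \ref{thm-lefschetz} finishes the proof.
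\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-polydisc}]
The biholomorphism is $(z,w)\mapsto((1-w_1)z,w)$, and the potential is $\log(1+|\zeta|^2)+\log|1-w_1|^2$. The integral of $(1+|z|^2)^{k-n}$ over the fibre above $w$ is comparable to $\ell(w)=\log(4/|1-w_1|)$.

Write $dw=dw_1\wedge\dots\wedge dw_k$. By (a), the map $h\mapsto h\,dw$ is continuous from $A^2(\D^k)$ to $A^k(\Omega)$. We claim that $h\,dw\in B^k(\Omega)$ if and only if $\int|h|^2\ell\,dV<\infty$. If the integral is finite, then $h\in M_k$, and (b) applies with $\beta''=0$. Conversely, comparing the coefficients of $dw$ in (b) gives $h=g_0+\sum z_jg_j$ with all $g_j\in M_k$. Then $h=g_0(0,\cdot)$, and the submean inequality in $z$ shows that the integral is finite.

So the preimage of $B^k(\Omega)$ contains the polynomials, which are dense in $A^2(\D^k)$. It omits the element $\bigl((1-w_1)\log\frac4{1-w_1}\bigr)^{-1}$ of $A^2(\D^k)$. Hence $B^k(\Omega)$ is not closed, and we apply Theorem \ref{thm-lefschetz}.
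\end{proof}

\section{Closed positive currents and continuous boundaries}\label{sec-currents}

From now on $0\leq k<n$ and $m=n-k$. By Theorem \ref{thm-lefschetz}, it suffices to study $H^{n,m}_{(2)}$. Each $(n,m)$-form is uniquely $u=\alpha\wedge\omega^m/m!$ with $\alpha$ of type $(k,0)$. The form $\alpha$ is a unimodular constant times the Hodge dual of $u$, so
\begin{equation}\label{eq-star}
 |u|=|\alpha|,\qquad|\db^*u|=|\partial\alpha|,\qquad
 i^{k^2}\alpha\wedge\bar\alpha\wedge\frac{\omega^m}{m!}=|\alpha|^2\,\frac{\omega^n}{n!}.
\end{equation}

\subsection{Construction of the current}

Let $\Omega$ be pseudoconvex, with boundary distance $\delta$. By \cite{Tak64}, $-\log\delta$ is strictly plurisubharmonic. Using Richberg's approximation theorem, fix a smooth strictly plurisubharmonic $\psi$ with
\[
 |\psi+\log\delta|\leq1 .
\]
Let $\Omega_\nu=\{\psi<r_\nu\}$, where $r_\nu\nearrow\infty$ are regular values. A form $u$ that is smooth on $\overline\Omega_\nu$ lies in $\Dom\db^*$ exactly when $\partial\psi\wedge\alpha=0$ on $\partial\Omega_\nu$. For such $u$, the Bochner--Kodaira--Morrey--Kohn identity (see \cite[Section 2]{Sh25}) has zero curvature term and a nonnegative boundary term. Hence, on $\Omega_\nu$,
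\begin{equation}\label{eq-basic}
 Q_\nu(u):=\|\db u\|^2+\|\db^*u\|^2\geq\|\nabla^{0,1}u\|^2=\|\db\alpha\|^2 .
\end{equation}

The positive forms $i^{k^2}\alpha\wedge\bar\alpha$ come from Siu's $\partial\db$-Bochner method \cite{Siu82}. We pass to their limit as in the construction of Ahlfors currents. For currents as obstructions to $\db$ in the smooth category, see \cite{Sib20}.

\begin{lemma}\label{lem-current}
If $H^{n,m}_{(2)}(\Omega)\neq0$, there is a closed positive $(k,k)$-current $T$ on $\PP^n$ with $\supp T\subset\overline\Omega$ and $\int T\wedge\omega^m>0$. Moreover, $T|_\Omega=i^{k^2}\alpha\wedge\bar\alpha$ for a holomorphic $k$-form $\alpha$, which may be zero.
\end{lemma}

\begin{proof}
Let $c_\nu$ be the infimum of $Q_\nu(u)$ over the forms above with $\|u\|=1$. If $c_\nu>0$, the density and duality arguments of \cite{Ho65} solve $\db v=f$ on $\Omega_\nu$ with $\|v\|^2\leq c_\nu^{-1}\|f\|^2$, for every $f\in\ker(\db^{n,m})$. If $\limsup c_\nu>0$, weak limits of these solutions give $H^{n,m}_{(2)}(\Omega)=0$. Therefore $c_\nu\to0$.

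By \eqref{eq-star} and \eqref{eq-basic}, we obtain smooth $(k,0)$-forms $\alpha_\nu$ on $\overline\Omega_\nu$ with
\[
 \|\alpha_\nu\|=1,\qquad\|d\alpha_\nu\|\to0,\qquad
 \partial\psi\wedge\alpha_\nu=0\ \text{ on }\partial\Omega_\nu .
\]
Let $T_\nu$ be $i^{k^2}\alpha_\nu\wedge\bar\alpha_\nu$, extended by zero to $\PP^n$. It is positive, and $\int T_\nu\wedge\omega^m=m!$. Since $d\psi\wedge\alpha_\nu\wedge\bar\alpha_\nu=0$ on $\partial\Omega_\nu$, the current $dT_\nu$ has no boundary part. Its mass is thus $O(\|d\alpha_\nu\|)$. A subsequence of $(T_\nu)$ converges to a closed positive current $T$ with the stated support and positive mass.

Finally, $\db$ is elliptic on $(k,0)$-forms, so $(\alpha_\nu)$ is bounded in $W^{1,2}_{\rm loc}(\Omega)$. A further subsequence converges in $L^2_{\rm loc}(\Omega)$ to a holomorphic form $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-current}]
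The first assertion follows from Theorem \ref{thm-lefschetz} and Lemma \ref{lem-current}. The class of $T$ is a positive multiple of $[\omega^k]$, so it pairs nontrivially with every $k$-dimensional subvariety. Such a subvariety must meet $\supp T$.
\end{proof}

\subsection{Vanishing for continuous boundaries}

\begin{proof}[Proof of Theorem \ref{thm-continuous}(1)]
Choose finitely many smooth functions $\chi_j\geq0$, each compactly supported in a graph chart, such that the sets $\{\chi_j>0\}$ cover $\partial\Omega$. The time-one flow of $\chi_j\,\partial/\partial\Im w$ maps $\Omega$ into itself. It moves a boundary point into $\Omega$ if $\chi_j>0$ there, and fixes it otherwise. The composition $\Phi$ of these flows is isotopic to the identity and satisfies
\begin{equation}\label{eq-push}
 \Phi(\overline\Omega)\subset\Omega .
\end{equation}

Suppose that $\omega^m=d\theta$ on $\Omega$. Then $\Phi^*\theta$ is smooth near $\overline\Omega$. Any closed $(k,k)$-current $T$ supported in $\overline\Omega$ therefore satisfies
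\[
 \int T\wedge\omega^m=\int T\wedge\Phi^*\omega^m=\int T\wedge d\Phi^*\theta=0 .
\]
By Lemma \ref{lem-current}, $H^{n,m}_{(2)}(\Omega)=0$. If $2k<n$, then $2m>n$, and $H^{2m}(\Omega,\mathbb R)=0$ because $\Omega$ is Stein.
\end{proof}

For the plane we need two known results. The first is that the complement of the support of a closed positive $(1,1)$-current is locally pseudoconvex (see \cite{FoS95}). The second is the following.

\begin{lemma}[Shcherbina \cite{Shc93}, Chirka \cite{Chi01}]\label{lem-graph}
Let $\Gamma=\{\Im w=g(z,\Re w)\}$ be a continuous graph over a convex domain $G\subset\C\times\mathbb R$. If both components of $(G\times\mathbb R)\setminus\Gamma$ are pseudoconvex, then $\Gamma$ is a disjoint union of holomorphic graphs $w=h(z)$, each closed in $\Gamma$.
\end{lemma}

\begin{lemma}\label{lem-local}
Let $\Omega\subset\PP^2$ be pseudoconvex with continuous boundary, and let $\PP^2\setminus\overline\Omega$ be locally pseudoconvex. Then each boundary point has a neighbourhood $U$ such that $\Omega\cap U$ carries a continuous plurisubharmonic function $\rho$ with $-\rho\asymp\delta^{1/4}$.
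\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-graph} in a graph chart centred at the point. For small $b>0$, let $h_\pm$ define the leaves through the points above $(0,\pm b)$. Choose a disc $\Delta\ni0$ on whose closure both functions are defined and $\Re h_-<0<\Re h_+$.

Over $\Delta$, a leaf lying between these two cannot cross them. Since it is closed in $\Gamma$, it continues over all of $\Delta$. We obtain a bounded family $\mathcal H\subset\mathcal O(\Delta)$ whose graphs lie in $\partial\Omega$ and cover $\partial\Omega$ near the origin. By the Cauchy estimates, $\mathcal H$ is uniformly Lipschitz near $0$. Hence, near the origin,
\[
 \delta(z,w)\asymp\inf_{h\in\mathcal H}|w-h(z)| .
\]

Points of $\Omega$ lie above $\Gamma$, so $-i(w-h(z))$ omits $(-\infty,0]$ there. Using the principal branch, put
\[
 \rho=\sup_{h\in\mathcal H}\Bigl(-\Re\bigl(-i(w-h(z))\bigr)^{1/4}\Bigr).
\]
This is the supremum of a bounded family of pluriharmonic functions, so it is continuous and plurisubharmonic. The estimate follows from $|\xi|^{1/4}/\sqrt2\leq\Re\xi^{1/4}\leq|\xi|^{1/4}$.
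\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-continuous}(2)]
By part (1), only $k=m=1$ remains. Suppose that $H^{2,1}_{(2)}(\Omega)\neq0$, and take $T$ and $\alpha$ from Lemma \ref{lem-current}.

If $\alpha=0$, then $\supp T\subset\partial\Omega$. By \eqref{eq-push}, the cohomologous currents $T$ and $\Phi_*T$ have disjoint supports. This gives $[T]^2=0$, which is impossible for a positive multiple of $[\omega]$.

So $\alpha\neq0$ and $\supp T=\overline\Omega$. Then $\PP^2\setminus\overline\Omega$ is locally pseudoconvex and Lemma \ref{lem-local} applies. For real $f$, write $e(f)=i\partial f\wedge\db f$. We claim that
\begin{equation}\label{eq-energy}
 \int_\Omega e(\psi)\wedge T<\infty .
\end{equation}

Take $U$ and $\rho$ as in Lemma \ref{lem-local}, and a real $\chi\in C_c^\infty(U)$. For small $\varepsilon>0$, let $T_\varepsilon$ be the translate of $T$ by $(0,i\varepsilon)$ in the graph chart. The set $\supp\chi\cap\supp T_\varepsilon$ is compact in $\Omega$. Near this set we replace $\rho$ by a mollification, keeping $-\rho\asymp\delta^{1/4}$ with constants independent of $\varepsilon$.

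Put $\psi'=-4\log(-\rho)$. Then $\psi-\psi'$ is bounded and $i\partial\db\psi'\geq e(\psi')/4$. For $\Psi=\log(e^\psi+e^{\psi'})$ and $t=e^{\psi-\Psi}$, we have $d\Psi=t\,d\psi+(1-t)\,d\psi'$ and
\[
 i\partial\db\Psi=t\,i\partial\db\psi+(1-t)\,i\partial\db\psi'+t(1-t)\,e(\psi-\psi') .
\]
Since $t$ stays away from $0$ and $1$, it follows that $i\partial\db\Psi\geq c\,(e(\psi)+e(\Psi))$, with $c>0$ independent of $\varepsilon$. As $T_\varepsilon$ is closed and positive, Stokes' theorem and the Cauchy--Schwarz inequality give
\[
 c\int\chi^2\bigl(e(\psi)+e(\Psi)\bigr)\wedge T_\varepsilon
 \leq2\Bigl(\int e(\chi)\wedge T_\varepsilon\Bigr)^{1/2}
 \Bigl(\int\chi^2e(\Psi)\wedge T_\varepsilon\Bigr)^{1/2}.
\]
Thus $\int\chi^2e(\psi)\wedge T_\varepsilon$ is bounded uniformly in $\varepsilon$. Letting $\varepsilon\to0$ and covering $\partial\Omega$ by finitely many charts, we obtain \eqref{eq-energy}.

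Now let $\kappa\in C_c^\infty(\mathbb R)$ be nonnegative and equal to $1$ near $0$. By \eqref{eq-energy},
\[
 \int\kappa(\psi/R)\,i\partial\db\psi\wedge T
 =-\frac1R\int\kappa'(\psi/R)\,e(\psi)\wedge T\longrightarrow0
 \qquad(R\to\infty).
\]
Since $\psi$ is strictly plurisubharmonic, $T|_\Omega=0$. This contradicts $\alpha\neq0$.
\end{proof}

\section{Nonvanishing on domains with continuous boundary}\label{sec-example}

In this section we prove Theorem \ref{thm-continuous}(3), so we assume $n\geq3m$. The domain is a thin tube around a Stein submanifold. The submanifold is built from Ohsawa's product domain \cite{Oh82}, whose $L^2$ cohomology was studied in \cite{CS15}. We arrange that the boundary contains long analytic pieces near which the tube is a product. Our test forms are modelled on those by which analytic discs in the boundary obstruct compactness of the $\db$-Neumann operator (see \cite{FSt98}).

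\subsection{Construction of the domain}

Let $S$ be the quotient of $\C^2$ by
\[
 (\tau,w)\mapsto(\tau+1,w),\qquad(\tau,w)\mapsto(\tau+i,w/e).
\]
It is a line bundle over the elliptic curve $E=\{w=0\}$, hence quasi-projective. The functions $v=\log w$ and $\sigma=i\tau-v$ identify $\{\Re w>0\}\subset S$ with
\[
 \{\sigma\in\C/i\mathbb Z\}\times\{v\in\C/\mathbb Z:|\Im v|<\pi/2\}.
\]
Put $s=\Re\sigma$ and $t=\Im v$. Then $e^{-s}=|w|e^{\Im\tau}$ is a fibre norm on $S$.

Embed $S$ in a projective space, and then $S^m$ by the Segre map. The secant lines of $E^m$ sweep out a variety of dimension at most $2m+1\leq n$. The projective tangent spaces of $S^m$ along $E^m$ sweep out one of dimension at most $3m\leq n$. So a generic linear map to $\PP^n$ embeds a neighbourhood of $E^m$ in $S^m$. After dilating $w$, we may regard $S'=\{e^{-s_l}<1,\ 1\leq l\leq m\}$ as a locally closed submanifold of $\PP^n$.

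With all conditions imposed for every $l$, define
\begin{gather*}
 D=S'\cap\{\Re w_l>0\},\qquad Y=D\cap\{v_l=i\pi/4\},\\
 K=D\cap\{s_l\geq1,\ |t_l|\leq\pi/4\},\qquad
 K_j=K\cap\{2^j\leq\max_ls_l\leq2^{j+1}\}\quad(j\geq0).
\end{gather*}
The manifold $D$ is Stein and each $K_j$ is compact. The set $\Sigma=\overline K\setminus K$ is a compact subset of $S'\cap\{w_1\cdots w_m=0\}$.

Let $N$ be the normal bundle of $D$. By the tubular neighbourhood theorem for Stein submanifolds \cite{Siu76}, we may identify a neighbourhood $\mathcal N$ of $D$ in $\PP^n\setminus\Sigma$ biholomorphically with a neighbourhood of the zero section of $N$. We pull back $\sigma_l,v_l,s_l,t_l$ to $N$.

The bundle $N|_Y$ is holomorphically trivial. Indeed, $Y$ is a product of $m$ punctured discs, and $\mathcal O(1)|_Y$ is a tensor product of line bundles on the factors, hence trivial. Since $TD$ is trivial, the Euler sequence shows that $N|_Y$ is stably trivial. Its rank is $n-2m\geq m$, and $Y$ retracts to a real $m$-torus. So it is topologically trivial, and the Oka--Grauert principle applies.

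By Cartan's Theorem B, a trivialization of $N|_Y$ extends to a fibrewise linear holomorphic map $g:N\to\C^{n-2m}$. Multiplying finitely many generating sections of $N^*$ by the functions $e^{2\pi i(v_l-i\pi/4)}-1$ gives a vector valued fibrewise linear map $g'$. It vanishes over $Y$ and is injective on all other fibres. Then
\[
 \mu=\max\{|g|,|g'|\}
\]
is a continuous fibre norm on $N$, $\log\mu$ is plurisubharmonic, and $\mu=|g|$ over a neighbourhood of $Y$.

Next we choose cutoff functions. The fields $\partial/\partial\sigma_l=-i\,\partial/\partial\tau_l$ extend to pointwise independent fields on $S^m$, and $\overline K$ is compact. Hence, on $Y\cap K$, the metric $\omega$ is uniformly equivalent to the flat metric in $\sigma$. Let $W_j=\mathcal N\cap\{2^j<s_l<2^{j+1}\text{ for all }l\}$. Take a rescaled bump function of $(s_1,\dots,s_m)$ on $Y\cap W_j$ and extend it with zero normal derivatives. This gives real $\chi_j\in C_c^\infty(W_j)$ with
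\begin{equation}\label{eq-cutoff}
 \int_Y|d\chi_j|^2\,\omega^m<C\,4^{-j}\int_Y\chi_j^2\,\omega^m .
\end{equation}
Here $d$ is the differential on $\PP^n$, and $C$ is independent of $j$.

Let $\eta>0$ be a convex function on $[0,\infty)$ with slope $2\pi d_0$ on $[0,2]$ and slope $2\pi d_j$ on $[2^j,2^{j+1}]$, where $d_0<d_1<\cdots$ are positive integers. Put
\[
 \phi=\log\mu+\sum_l\eta(s_l),\qquad
 \Omega=\{s_l>1,\ |t_l|<\pi/4\text{ for all }l,\ \phi<0\}\subset N .
\]
This domain is cut out of the Stein manifold $N$ by plurisubharmonic functions, so it is Stein. It is homotopy equivalent to a real $2m$-torus. Let $P$ be its closure in $N$, and $P_j$ the part of $P$ over $K_j$.

For each $j$ we shall impose finitely many conditions of the following two types:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $P_j$ lies in a neighbourhood of $K_j$ that is prescribed independently of $\eta$;
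\item $d_j$ exceeds a bound depending only on $j$ and $\eta|_{[0,2^j]}$, for $j\geq1$.
\end{enumerate}
Since $\mu\leq e^{-\eta(2^j)}$ on $P_j$, they can all be met by choosing $\eta(0),d_0,d_1,\dots$ successively large. To begin with, (A) lets us assume that $P\subset\mathcal N$ and that the closure of $\Omega$ in $\PP^n$ is $P\cup\Sigma$.

\subsection{Continuity of the boundary}

\begin{lemma}\label{lem-boundary}
Under conditions of types \textup{(A)} and \textup{(B)}, $\Omega$ has continuous boundary.
\end{lemma}

\begin{proof}
It suffices to cover $\partial\Omega$ by holomorphic coordinate balls $U$, each with a constant real vector field $X$, such that
\begin{equation}\label{eq-segment}
 y\in\overline\Omega\cap U,\quad c>0,\quad y+cX\in U
 \quad\Longrightarrow\quad y+cX\in\Omega .
\end{equation}
Indeed, let $x\in\partial\Omega\cap U$. For small $c>0$ we then have $x+cX\in\Omega$ and $x-cX\notin\overline\Omega$. So every nearby parallel segment meets $\partial\Omega$ exactly once. Thus $\partial\Omega$ is locally a closed bounded graph, and such a graph is continuous. For $x\in\overline\Omega$ with $t_l(x)$ defined, write $X_l=\partial/\partial s_l-t_l(x)\,\partial/\partial t_l$.

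First let $x\in P\cap\partial\Omega$. Use coordinates $(\sigma,v,\xi)$ with $\xi$ linear on the fibres, and let $X$ be $\sum_lX_l$ plus the fibre vector $-M\xi(x)$. For large $M$, each of the functions $1-s_l$, $|t_l|-\pi/4$ and $\phi$ that vanishes at $x$ is strictly decreasing along $X$ near $x$. This gives \eqref{eq-segment}.

Now let $x\in\Sigma$ and $I=\{l:w_l(x)=0\}\neq\emptyset$. On $S'$ use the coordinates $(\tau_l,w_l)$ for $l\in I$ and $(\sigma_l,v_l)$ for $l\notin I$. Extend them to a chart of $\PP^n$ in which $S'$ is a coordinate subspace. In this chart take the constant field
\[
 X=\sum_{l\in I}\frac\partial{\partial\Re w_l}+\sum_{l\notin I}X_l .
\]
For $l\in I$ we have $Xs_l=-\Re(1/w_l)$ and $Xt_l=\Im(1/w_l)$ on $D$. So there are a small ball $U$ about $x$ and an integer $j_0\geq1$ such that, on $K\cap\overline U$,
\begin{equation}\label{eq-signs}
 \begin{aligned}
 &s_l>2^{j_0}\ \text{ and }\ Xs_l<0&&\text{for }l\in I,\\
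 &s_l<2^{j_0}\ \text{ and }\ 0<Xs_l<2&&\text{for }l\notin I,\\
 &t_l\,Xt_l<0&&\text{wherever }|t_l|=\pi/4 .
 \end{aligned}
\end{equation}
Fix finitely many such balls covering $\Sigma$. They do not depend on $\eta$.

By compactness of $K_j$ and (A), the inequalities \eqref{eq-signs} hold on $P_j\cap\overline U$, with $Xs_l\leq-c_j<0$ for $l\in I$. Since $X$ is tangent to the zero section, $Xg$ and $Xg'$ vanish on it. So we may also assume $|Xg|+|Xg'|\leq C_j\mu$ on $P_j\cap\overline U$. The constants $c_j,C_j$ do not depend on $\eta$.

Consider a point of $P\cap U$ with $\mu\neq0$ and $2^j<\max_ls_l\leq2^{j+1}$. By \eqref{eq-signs}, the maximum is attained for some $l\in I$, and $j\geq j_0$. The upper right derivative of $\phi$ along $X$ at this point is therefore at most
\[
 C_j-2\pi c_jd_j+4\pi m\,d_{j-1},
\]
which is negative by (B).

It follows that a forward segment starting in $P\cap U$ enters $\Omega$ at once. So does one starting in $\Sigma\cap U$, since it moves within $S'$ into the interior of $K$. While the segment is in $\Omega\cap U$, the function $\phi$ decreases or is identically $-\infty$, and all $s_l$ stay bounded. A first exit point in $U$ would thus lie in $P$ and have $\phi<0$. By \eqref{eq-signs}, neither $s_l=1$ nor $|t_l|=\pi/4$ can be reached from inside. Hence there is no exit point, which proves \eqref{eq-segment}.
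\end{proof}

\subsection{Failure of the $L^2$ estimate}

\begin{proof}[Proof of Theorem \ref{thm-continuous}(3)]
Fix $j\geq1$. For $2^j\leq s\leq2^{j+1}$ we have $e^{\eta(s)}=|b\,e^{2\pi d_j\sigma}|$ with a constant $b>0$. Put
\[
 \xi=g\prod_l\bigl(b\,e^{2\pi d_j\sigma_l}\bigr),
\]
and let $V$ be a small neighbourhood of $v^0=(i\pi/4,\dots,i\pi/4)$. In the holomorphic coordinates $(\sigma,v,\xi)$, the set $\Omega\cap W_j\cap\{v\in V\}$ is the product
\[
 \{2^j<s_l<2^{j+1}\}\times G,\qquad
 G=\{v\in V:t_l<\pi/4\}\times\{|\xi|<1\}.
\]

Let $Y_{v,\xi}$ be the slice on which $(v,\xi)$ is fixed. As $d_j\to\infty$, the slices $Y_{v^0,\xi}$ converge to $Y$ in $C^1$ over compact subsets of $\{2^j<s_l<2^{j+1}\}$, uniformly for $|\xi|\leq1$. Impose (B) and then shrink $V$. We may then assume that \eqref{eq-cutoff} holds on every slice with $(v,\xi)\in G$, and that $\int_{Y_{v,\xi}}\chi_j^2\,\omega^m$ lies between two positive constants.

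Let $\beta=dv_1\wedge\dots\wedge dv_m\wedge d\xi_1\wedge\dots\wedge d\xi_{n-2m}$, a form of degree $k$. By \eqref{eq-star} and Fubini's theorem, any $F\geq0$ on the product satisfies
\begin{equation}\label{eq-fubini}
 \int F|\beta|^2\,\frac{\omega^n}{n!}
 =c\int_G\Bigl(\int_{Y_{v,\xi}}F\,\omega^m\Bigr)dV(v,\xi),
\end{equation}
with a dimensional constant $c$. Choose $\kappa\in C_c^\infty(V)$ equal to $1$ near $v^0$, and set
\[
 h_\nu=\prod_l\Bigl(v_l-\frac{i\pi}4-\frac i\nu\Bigr)^{-1},\qquad
 \alpha=\chi_j\,\kappa\,h_\nu\,\beta .
\]
Extended by zero, $\alpha$ is smooth on $\Omega$. As $\nu\to\infty$, we have $\int_G|\kappa h_\nu|^2\asymp(\log\nu)^m$. The integral of $|h_\nu|^2$ over $G\cap\{d\kappa\neq0\}$ is only $O((\log\nu)^{m-1})$. Since $d(h_\nu\beta)=0$, we deduce from \eqref{eq-cutoff} and \eqref{eq-fubini} that, for large $\nu$,
\begin{equation}\label{eq-small}
 \|d\alpha\|^2\leq3C\,4^{-j}\|\alpha\|^2 .
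\end{equation}

The form $u=\alpha\wedge\omega^m/m!$ lies in $\Dom\db$. To see that it lies in $\Dom\db^*$, note that for $\vartheta\in C_c^\infty(G)$ the form $\vartheta\alpha$ has compact support in $\Omega$. Moreover $\partial(\vartheta\alpha)=\vartheta\,\partial\alpha$, because $\partial\vartheta\wedge\beta=0$. Now let $\vartheta\nearrow1$ and use that $\db^*$ is closed.

Since $j$ is arbitrary, \eqref{eq-star} and \eqref{eq-small} rule out any estimate
\[
 \|u\|^2\leq C'\bigl(\|\db u\|^2+\|\db^*u\|^2\bigr)
\]
for $(n,m)$-forms $u\in\Dom\db\cap\Dom\db^*$. By the closed range theorem, such an estimate would hold if $H^{n,m}_{(2)}(\Omega)$ and $H^{n,m+1}_{(2)}(\Omega)$ both vanished.

As $\Omega$ is homotopy equivalent to a $2m$-torus, $\omega^{m+1}$ is exact on $\Omega$. So $H^{n,m+1}_{(2)}(\Omega)=0$ by Lemma \ref{lem-boundary} and Theorem \ref{thm-continuous}(1). Hence $H^{n,m}_{(2)}(\Omega)\neq0$. By Theorem \ref{thm-lefschetz}, $H^{p,q}_{(2)}(\Omega)\neq0$ whenever $q\geq1$ and $p-q=k$.
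\end{proof}

\begin{remark}
The domain $\Omega$ contains the punctured disc $\{v=0,\ \sigma_2=\dots=\sigma_m=2,\ s_1\geq2\}\subset D$, which approaches $\partial\Omega$ at the puncture. By the maximum principle, $\Omega$ has no negative plurisubharmonic exhaustion. Thus the theorem of \cite{WY26} does not extend to $\PP^n$ for $n\geq3$.
\end{remark}

\begin{thebibliography}{DPS01}

\bibitem[BC00]{BC00} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem[CS11]{CS11} D. Chakrabarti and M.-C. Shaw, \emph{The Cauchy--Riemann equations on product domains}, Math. Ann. \textbf{349} (2011), 977--998.

\bibitem[CS15]{CS15} D. Chakrabarti and M.-C. Shaw, \emph{The $L^2$-cohomology of a bounded smooth Stein domain is not necessarily Hausdorff}, Math. Ann. \textbf{363} (2015), 1001--1021.

\bibitem[Che26]{Che26} J. Chen, \emph{Vanishing theorems for $L^2$ Dolbeault cohomology groups of projective Hartogs triangles}, arXiv:2610.37572.

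\bibitem[Chi01]{Chi01} E. M. Chirka, \emph{Levi and Tr\'epreau theorems for continuous graphs}, Proc. Steklov Inst. Math. \textbf{235} (2001), 261--276.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

\bibitem[FoS95]{FoS95} J. E. Forn\ae ss and N. Sibony, \emph{Oka's inequality for currents and applications}, Math. Ann. \textbf{301} (1995), 399--419.

\bibitem[FS22]{FS22} S. Fu and M.-C. Shaw, \emph{Sobolev estimates and duality for $\bar\partial$ on domains in $\mathbb{CP}^n$}, Pure Appl. Math. Q. \textbf{18} (2022), 503--529.

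\bibitem[FSt98]{FSt98} S. Fu and E. J. Straube, \emph{Compactness of the $\bar\partial$-Neumann problem on convex domains}, J. Funct. Anal. \textbf{159} (1998), 629--641.

\bibitem[Har17]{Har17} P. S. Harrington, \emph{Bounded plurisubharmonic exhaustion functions for Lipschitz pseudoconvex domains in $\mathbb{CP}^n$}, J. Geom. Anal. \textbf{27} (2017), 3404--3440.

\bibitem[HI00]{HI00} G. M. Henkin and A. Iordan, \emph{Regularity of $\bar\partial$ on pseudoconcave compacts and applications}, Asian J. Math. \textbf{4} (2000), 855--884.

\bibitem[H\"o65]{Ho65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Oh82]{Oh82} T. Ohsawa, \emph{A Stein domain with smooth boundary which has a product structure}, Publ. Res. Inst. Math. Sci. \textbf{18} (1982), 1185--1186.

\bibitem[Sh25]{Sh25} M.-C. Shaw, \emph{$L^2$-Sobolev theory for $\bar\partial$ on domains in $\mathbb{CP}^n$}, arXiv:2507.19355.

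\bibitem[Shc93]{Shc93} N. V. Shcherbina, \emph{On the polynomial hull of a graph}, Indiana Univ. Math. J. \textbf{42} (1993), 477--503.

\bibitem[Sib20]{Sib20} N. Sibony, \emph{Pseudoconvex domains with smooth boundary in projective spaces}, arXiv:2004.14694.

\bibitem[Siu76]{Siu76} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\bibitem[Siu82]{Siu82} Y.-T. Siu, \emph{Complex-analyticity of harmonic maps, vanishing and Lefschetz theorems}, J. Differential Geom. \textbf{17} (1982), 55--138.

\bibitem[Tak26]{Tak26} M. Takakura, \emph{Diagonal $L^2$ Dolbeault cohomology of pseudoconvex domains in complex projective space}, arXiv:2611.41348.

\bibitem[Tak64]{Tak64} A. Takeuchi, \emph{Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif}, J. Math. Soc. Japan \textbf{16} (1964), 159--181.

\bibitem[WY26]{WY26} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

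\end{thebibliography}

\end{document}
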